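\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A (Exact exponential asymptotics)}
\newtheorem*{theoremb}{Theorem B (Exact asymptotics for the three means)}
\newtheorem*{theoremc}{Theorem C (Uniform local limit theorem)}
\newtheorem*{theoremd}{Theorem D (Exact asymptotics on the flat part)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exact large deviations in the BCF expansion]
{Exact large deviations and a uniform local limit theorem for means of digits in backward continued fraction expansion}
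\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen Takahasi's large deviation principle for the backward continued fraction expansion to asymptotic formulas for the probabilities themselves. For every arithmetic function we obtain such a formula wherever the rate function is not affine, apart from the value at the neutral fixed point. This covers all deviations of the harmonic and geometric means. For the arithmetic mean, whose rate function vanishes identically, we prove a Cauchy local limit theorem which is uniform over all possible values of the digit sum. In particular, the probability that this mean lies in an interval $J$ away from $3$ is asymptotic to $(\log n)^{-1}\int_J(\alpha-3)^{-2}d\alpha$. We also obtain exact asymptotics for arithmetic functions with regularly varying tails.
\end{abstract}

\maketitle

\section{Introduction}

An irrational $x\in(0,1)$ has both a {\it Regular Continued Fraction} (RCF) expansion and a {\it Backward Continued Fraction} (BCF) expansion,
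$$x=\cfrac{1}{a_1+\cfrac{1}{a_2+\cfrac{1}{\ddots}}}=1-\cfrac{1}{b_1-\cfrac{1}{b_2-\cfrac{1}{\ddots}}},$$
with integer digits $a_j\geq1$ and $b_j\geq2$. We regard the digits as random variables for the Lebesgue measure $\lambda$, and study
\medskip

(a) the harmonic mean $n(b_1^{-1}+\cdots+b_n^{-1})^{-1}$;

(b) the geometric mean $\sqrt[n]{b_1\cdots b_n}$;

(c) the arithmetic mean $n^{-1}(b_1+\cdots+b_n)$.
\medskip

The shift on BCF digits is the R\'enyi map $Tx=1/(1-x)\bmod 1$. It has a neutral fixed point at $0$ and preserves the infinite measure $dx/x$. The first two means tend to $2$ almost everywhere \cite{DK,IK}. The third tends to $3$ in measure \cite{Aar}, although almost everywhere its lower limit is $2$ and its upper limit is $\infty$ \cite{AN}. For later work on these laws see \cite{BS,Ito}.

An {\it arithmetic function} is a non-constant function $\psi\colon\{2,3,\ldots\}\to\mathbb R$. After subtracting a constant we assume that $\psi(2)=0$, and we write $S_n\psi=\sum_{j=1}^n\psi(b_j)$. Takahasi \cite[Theorem A]{T} (see also \cite{T22}) proved the following large deviation principle. There is a convex, lower semi-continuous function $I_\psi\colon\mathbb R\to[0,\infty]$, finite on $(\inf\psi,\sup\psi)$ and with $I_\psi(0)=0$, such that
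\begin{equation}\label{ldp}
\lim_{n\to\infty}\frac1n\log\lambda\{S_n\psi/n\in J\}=-\inf_JI_\psi
\end{equation}
for each interval $J$ meeting $(\inf\psi,\sup\psi)$. He showed that the rate function has a single zero in cases (a) and (b), and vanishes on its whole effective domain in case (c). In case (c) he also bounded the probability below by a multiple of $n^{-\delta}$ for each $\delta>5$.

Formula \eqref{ldp} determines the probability only up to a factor $e^{o(n)}$, and we know of no sharper asymptotics for the BCF expansion. Our aim is to reduce this factor to $1+o(1)$. We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x\ll y$ if $x=O(y)$.

Since $\psi$ can be replaced by $-\psi$, we state the first result for positive deviations. Put
\begin{gather*}
t_+=\sup\Big\{t\geq0\colon\sum_{k\geq2}e^{t\psi(k)}k^{-2}<\infty\Big\},\\
P(t)=\lim_{n\to\infty}\frac1n\log\int e^{tS_n\psi}d\lambda\qquad(0\le t<t_+).
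\end{gather*}
We will see that the limit exists and is convex and $C^1$ on $(0,t_+)$. Let $\alpha_+=\sup_{(0,t_+)}P'$, with $\alpha_+=0$ if $t_+=0$. If the values of $\psi$ generate a discrete subgroup of $\mathbb R$, write it as $d\mathbb Z$ with $d>0$. Otherwise put $d=0$.

\begin{theorema}
Let $\psi$ be any arithmetic function.
\begin{itemize}
\item[(a)] For each $\alpha\in(0,\alpha_+)$ there is a unique $t\in(0,t_+)$ with $P'(t)=\alpha$. We have $P''(t)>0$, $I_\psi(\alpha)=t\alpha-P(t)$ and
$$\lambda\{S_n\psi\geq\alpha n\}\sim\frac{C(t)K_n}{\sqrt{2\pi nP''(t)}}\,e^{-nI_\psi(\alpha)}.$$
Here $C(t)=\lim_ne^{-nP(t)}\int e^{tS_n\psi}d\lambda\in(0,\infty)$, and
$$K_n=\frac1t\ \text{ if }d=0,\qquad K_n=\frac{d\,e^{-t(d\lceil\alpha n/d\rceil-\alpha n)}}{1-e^{-td}}\ \text{ if }d>0.$$
\item[(b)] If $t_+=\infty$, or if $\sum_ke^{t_+\psi(k)}k^{-2}=\infty$, then $\alpha_+=\sup\psi$. Whenever $\alpha_+<\sup\psi$, the function $I_\psi$ is affine with slope $t_+$ on $[\alpha_+,\infty)$.
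\end{itemize}
\end{theorema}

For independent variables, the formula in (a) is due to Bahadur and Ranga Rao \cite{BR}. For the three means we obtain the following.

\begin{theoremb}
As $n\to\infty$, the following holds.
\begin{itemize}
\item[(a)] {\rm (harmonic mean)} Let $\psi(k)=1/2-1/k$. For every $\alpha>2$ there is $C_\alpha>0$ with
$$\lambda\Big\{\frac{n}{b_1^{-1}+\cdots+b_n^{-1}}\geq\alpha\Big\}\sim\frac{C_\alpha}{\sqrt n}\,e^{-nI_\psi(1/2-1/\alpha)}.$$
\item[(b)] {\rm (geometric mean)} Let $\psi(k)=\log(k/2)$. For every $\alpha>2$ there is $C'_\alpha>0$ with
$$\lambda\big\{\sqrt[n]{b_1\cdots b_n}\geq\alpha\big\}\sim\frac{C'_\alpha}{\sqrt n}\,e^{-nI_\psi(\log(\alpha/2))}.$$
\item[(c)] {\rm (arithmetic mean)} For every interval $J\subset[2,\infty)$ of positive, possibly infinite, length whose closure avoids $3$,
$$\lambda\Big\{\frac{b_1+\cdots+b_n}{n}\in J\Big\}\sim\frac1{\log n}\int_J\frac{d\alpha}{(\alpha-3)^2}.$$
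Moreover, $\frac{\log n}{\pi}\big(\frac{b_1+\cdots+b_n}{n}-3\big)$ converges in distribution to the standard Cauchy law.
\end{itemize}
\end{theoremb}

Thus the true order in the lower bound $n^{-\delta}$ of \cite{T} is $1/\log n$, and this is also the exact speed of convergence in Aaronson's weak law. Both statements in (c) come from one formula for the individual probabilities
$$p(n,m)=\lambda\{b_1+\cdots+b_n=2n+m\}\qquad(m\geq0).$$
Put $W_0=1$. For $m\geq1$ put $W_m=\sum q^{-2}$, where $q$ runs over the denominators of all finite regular continued fractions $[0;a_1,\ldots,a_{2j}]$ with $j\geq1$ and $a_2+a_4+\cdots+a_{2j}=m$.

\begin{theoremc}
Write $k=\min\{m,n\}$. As $n\to\infty$, uniformly over all integers $m\geq0$,
\begin{equation}\label{llt1}
p(n,m)\sim\frac{nW_k}{(m-n)^2+(\pi n/\log n)^2}.
\end{equation}
For all sufficiently large $k$, with an absolute implied constant,
\begin{equation}\label{llt2}
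p(n,m)=\frac{n/\log k}{(m-n)^2+(\pi n/\log n)^2}\left(1+O\Big(\frac{\log\log k}{\log k}\Big)\right).
\end{equation}
\end{theoremc}

The error is relative, and no relation between $m$ and $n$ is required. So Theorem C covers the central range, both large deviation ranges, and the transitions between them.

Several earlier results are related. Cauchy laws are known for Dedekind sums \cite{Var} and for windings of modular geodesics \cite{GL}. Kesseb\"ohmer and Slassi \cite{KSl} found large deviations of order $1/\log n$ for the renewal process formed by the RCF digit sums. The relation $W_m\sim1/\log m$ contained in Theorem C is an analogue of the theorem on sum-level sets in \cite{KSt}. For independent steps, Berger \cite{Ber1,Ber2} studied local large deviations in the Cauchy domain and multivariate renewal theorems.

When $\limsup_k\psi(k)/\log k=\infty$ we have $t_+=0$, and $I_\psi$ vanishes on $[0,\infty)$. This is the flat part found in \cite[Theorem C]{T}. The probabilities there are governed by the tail
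$$\tau(y)=\sum_{k\colon\psi(k)>y}k^{-2}.$$

\begin{theoremd}
Let $\psi$ be an arithmetic function which is bounded below. Assume that $\tau$ is regularly varying of index $-\gamma\le0$, and that $c=\lim_{y\to\infty}y\tau(y)\in[0,\infty]$ exists (this is automatic unless $\gamma=1$).
\begin{itemize}
\item[(a)] If $\alpha>c$, then
$$\lambda\{S_n\psi>\alpha n\}\sim\frac{n}{\log n}\,\tau((\alpha-c)n).$$
\item[(b)] If $0<\alpha<c$, then
$$\lambda\{S_n\psi\leq\alpha n\}\sim\frac{\alpha}{(1-\alpha/c)\,\Gamma(1+\gamma)\Gamma(2-\gamma)\int_0^{\alpha n}\tau(y)dy}.$$
\end{itemize}
\end{theoremd}

For the prime digits, an example singled out in \cite{T}, the prime number theorem gives
$$\lambda\Big\{\frac1n\sum_{j\le n,\ b_j\text{ prime}}b_j>\alpha\Big\}\sim\frac{1}{(\alpha-2)(\log n)^2}\qquad(\alpha>2).$$
For the power means $M_{p,n}=(n^{-1}\sum_{j\le n}b_j^p)^{1/p}$ considered in \cite{Ito}, and $\alpha>2$, we get
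\begin{align*}
\lambda\{M_{p,n}>\alpha\}&\sim(\alpha^p-2^p)^{-1/p}\,n^{1-1/p}/\log n&&(0<p<1),\\
\lambda\{M_{p,n}\le\alpha\}&\sim\tfrac p\pi\sin\big(\tfrac\pi p\big)(\alpha^p-2^p)^{1/p}\,n^{1/p-1}&&(p>1).
\end{align*}
Together with Theorems A and B, this covers every real $p$. We do not obtain exact asymptotics on affine parts of positive slope, or on flat parts for functions outside the hypotheses of Theorem D.

Theorem A rests on the observation that, on functions holomorphic in a half-plane, the transfer operator is a compact perturbation of an operator of norm one. Theorem C combines operator renewal theory \cite{MT,Sar} with singularity analysis \cite{FO}, here in two variables. The analytic continuation of the induced operator follows the ideas of \cite{Iso,Pre}. The main difficulty is a curve of poles through the logarithmic branch point, and it is this curve that produces the Cauchy density. Theorem D is an instance of the principle of one large jump; see \cite{Ber1} for independent variables and \cite{IT} for dynamical systems.

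\section{Proofs of the theorems}

Theorem A is proved in Sect.\ref{sA}. Sect.\ref{sG} studies the generating function needed for Theorem C, which is proved in Sect.\ref{sC}. Theorem B is deduced in Sect.\ref{sB}, and Theorem D is proved in Sect.\ref{sD}. We use the analytic perturbation theory of a simple isolated eigenvalue \cite{Kato} throughout.

\subsection{Exact exponential asymptotics}\label{sA}

The inverse branches of $T$ are $g_k(x)=(x+k-2)/(x+k-1)$, $k\geq2$. Since the diameters of BCF cylinders of length $n$ tend to $0$, we have:
\begin{itemize}
\item[$(*)$] a non-empty closed subset of $[0,1]$ which every $g_k$ maps into itself equals $[0,1]$.
\end{itemize}
Let $\mathcal X$ be the space of bounded continuous functions on $\{\Re x\geq0\}$ which are holomorphic in the interior, with the supremum norm. For $0\le\Re\zeta<t_+$ define
$$\cR_\zeta f=\sum_{k\geq2}e^{\zeta\psi(k)}g_k'\cdot f\circ g_k=\cA f+\cK_\zeta f,$$
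where $\cA f$ is the term $k=2$. Then $\int e^{\zeta S_n\psi}d\lambda=\int_0^1\cR_\zeta^n\one\,d\lambda$, and $\cR_\zeta$ is holomorphic in $\zeta$ in the open strip.

We have $\|\cA\|=1$. For $k\geq3$, the map $g_k$ sends the half-plane into the disc with diameter $[1/2,1]$, so $\cK_\zeta$ is compact by Montel's theorem. Hence the spectrum of $\cR_\zeta$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. Each composition of the $g_k$ has derivative $(ux+v)^{-2}$ with $u,v>0$. Therefore
\begin{equation}\label{norm}
\|\cR_{t+i\xi}^n\|\leq\cR_t^n\one(0)=\|\cR_t^n\|\qquad(\xi\in\mathbb R).
\end{equation}

\begin{lemma}\label{gap}
Let $0\le t<t_+$ and let $\varrho$ be the spectral radius of $\cR_t$. Then $P(t)=\log\varrho\geq0$. If $\varrho>1$, the following holds.
\begin{itemize}
\item[(i)] $\varrho$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc. There is an eigenfunction $h_t$ with $h_t\geq1$ on $[0,1]$ and $h_t\leq4$ on $[1/2,1]$. The limit $C(t)$ exists and is positive.
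\item[(ii)] $\cR_{t+i\xi}$ has spectral radius less than $\varrho$, unless $\xi\psi(k)\in2\pi\mathbb Z$ for all $k$.
\item[(iii)] $P$ is analytic near $t$, and $P''(t)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The cylinder $\{b_1=\cdots=b_n=2\}$ has length $1/(n+1)$, so
$$1/(n+1)\le\int e^{tS_n\psi}d\lambda\le\|\cR_t^n\|.$$
Thus $\varrho\geq1$, and $P(t)=0$ if $\varrho=1$.

Let $\varrho>1$. By \eqref{norm} and Pringsheim's theorem, $(z-\cR_t)^{-1}\one$ has a pole at $z=\varrho$. Its leading Laurent coefficient $h_t$ is an eigenfunction, and is a limit of positive combinations of functions $(ux+v)^{-2}$. So on $[0,\infty)$ it is non-negative and non-increasing, and $x^2h_t(x)$ is non-decreasing. It has no zero there, since otherwise it would vanish on a half-line and hence identically. The normalization $h_t(1)=1$ gives the bounds in (i). From $h_t/h_t(0)\le1\le h_t$ on $[0,1]$ we get
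$$\varrho^n\ll\int e^{tS_n\psi}d\lambda\le\|\cR_t^n\|\ll\varrho^n.$$
Hence $P(t)=\log\varrho$, which forces $t>0$, and $\varrho$ has no non-trivial Jordan block.

The positive functions
$$p_k(x)=\frac{e^{t\psi(k)}g_k'(x)h_t(g_kx)}{\varrho\,h_t(x)}$$
sum to $1$ on $[0,1]$. Suppose that $\cR_{t+i\xi}f=zf$ with $f\ne0$ and $|z|=\varrho$. Then $q=f/h_t$ satisfies
$$(z/\varrho)q(x)=\sum_kp_k(x)e^{i\xi\psi(k)}q(g_kx).$$
Applying $(*)$ to the set where $|q|$ is maximal shows that $|q|$ is constant. Hence $e^{i\xi\psi(k)}q(g_kx)=(z/\varrho)q(x)$ for all $k$ and $x$. Taking $k=2$ and $x=0$ gives $z=\varrho$. Then $q\circ g_2=q$, so $q$ is constant because $g_2^nx\to0$. Finally $e^{i\xi\psi(k)}=1$ for all $k$. This proves (i) and (ii).

By (i), $P$ and $h_t$ depend analytically on $t$ near the given point. Put $\varphi=\partial_t^2\log h_t$. Differentiating $\sum_kp_k=1$ twice in $t$ gives
$$P''(t)=\sum_kp_k(x)\big[(\partial_t\log p_k(x))^2+\varphi(g_kx)-\varphi(x)\big].$$
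At a minimum point of $\varphi$ on $[0,1]$ all terms are non-negative. If $P''(t)=0$, then $(*)$ shows that every point is a minimum point, and so $\partial_t\log p_k\equiv0$ for all $k$. At the fixed point of $g_k$ this reads $\psi(k)=P'(t)$, which is impossible since $\psi$ is non-constant.
\end{proof}

By H\"older's inequality $P$ is convex. As $P\geq0$ and $P(0)=0$, its zero set is an interval with left endpoint $0$. Let $t_0\le t_+$ be the right endpoint. The next lemma rules out a corner at $t_0$; compare \cite{PS} for the geometric potential.

\begin{lemma}\label{smooth}
If $t_0<t_+$, then $P(t)=o(t-t_0)$ as $t\downarrow t_0$.
\end{lemma}

\begin{proof}
Put $\rho=P(t)>0$, which tends to $0$ by convexity, and put $\varphi=\cK_th_t$. The constants $c_i>0$ below do not depend on $t$ near $t_0$. On $[0,1]$, the term $k=3$ gives $\varphi\geq c_1$. The inequality $e^{t\psi}-e^{t_0\psi}\le(t-t_0)\max\{\psi,0\}e^{t\psi}$ and the bound $h_t\le4$ on $[1/2,1]$ then give
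$$\cK_{t_0}h_t\geq(1-c_2(t-t_0))\varphi\quad\text{on }[0,1].$$
We have $h_t=\sum_{j\geq1}e^{-j\rho}\cA^{j-1}\varphi$ and $\cA^{j-1}\varphi\geq c_1j^{-2}$ on $[0,1]$. So on $[1/2,1]$,
$$\sum_{j\geq1}e^{-j\rho/2}\cA^{j-1}\varphi\geq h_t+c_1\sum_{j\geq1}\frac{e^{-j\rho/2}-e^{-j\rho}}{j^2}\geq\Big(1+c_3\rho\log\frac1\rho\Big)h_t.$$
Thus $\mathcal S=(e^{\rho/2}-\cA)^{-1}\cK_{t_0}$ satisfies $\mathcal Sh_t\geq\omega h_t$ on $[1/2,1]$, where
$$\omega=(1-c_2(t-t_0))(1+c_3\rho\log(1/\rho)).$$
The values of $\mathcal Sf$ on $[1/2,1]$ depend only on those of $f$ there, and do so monotonically. Hence $\mathcal S^lh_t(1)\geq\omega^l$ for all $l$. On the other hand, expanding into words in $\cA$ and $\cK_{t_0}$ gives
$$\sum_{l\geq1}\mathcal S^lh_t(1)=\sum_{n\geq0}e^{-(n+1)\rho/2}\cR_{t_0}^n\cK_{t_0}h_t(1).$$
This is finite because $\cR_{t_0}$ has spectral radius $1$. Therefore $\omega<1$, which gives $\rho\log(1/\rho)\ll t-t_0$.
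\end{proof}

\begin{proof}[Proof of Theorem A]
By the two lemmas and convexity, $P$ is $C^1$ on $(0,t_+)$, and $P'$ maps $(t_0,t_+)$ bijectively onto $(0,\alpha_+)$. Since $P(t)\le t\sup\psi$, we have $\alpha_+\le\sup\psi$.

Let $\alpha=P'(t)>0$, and let $Q_n$ be the image of the measure $e^{tS_n\psi-nP(t)}\lambda$ under $S_n\psi-n\alpha$. Then
\begin{equation}\label{tilt}
\lambda\{S_n\psi\geq\alpha n\}=e^{-n(t\alpha-P(t))}\int_{[0,\infty)}e^{-ty}\,dQ_n(y).
\end{equation}
By Lemma \ref{gap}(i), $C$ and $P$ extend holomorphically near $t$, and for small real $\xi$,
$$\int e^{i\xi y}dQ_n(y)=C(t+i\xi)\exp\big(-nP''(t)\xi^2/2+O(n|\xi|^3)\big)+O(e^{-\epsilon n})$$
with some $\epsilon>0$. By Lemma \ref{gap}(ii), the left side is exponentially small uniformly on compact sets which avoid $0$ (if $d=0$) or $(2\pi/d)\mathbb Z$ (if $d>0$). Put $C_*=C(t)/\sqrt{2\pi P''(t)}$.

Let $d>0$. Fourier inversion on $[-\pi/d,\pi/d]$ shows that $\sqrt nQ_n(\{y\})$ is uniformly bounded, and equals $dC_*+o(1)$ for bounded $y\in d\mathbb Z-n\alpha$.

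Let $d=0$, and let $f$ be continuous and integrable with compactly supported Fourier transform. Fourier inversion shows that $\sqrt n\int f(y-y_0)dQ_n(y)$ is bounded uniformly in $n$ and $y_0$, and tends to $C_*\int f$ for $y_0=0$. Hence $\sqrt nQ_n([y_0,y_0+1])$ is uniformly bounded, and $\sqrt nQ_n$ converges vaguely to $C_*dy$ \cite[Theorem 10.7]{Bre}.

In both cases the integral in \eqref{tilt} is $\sim C_*K_n/\sqrt n$. As $I_\psi$ is non-decreasing on $[0,\infty)$, comparison with \eqref{ldp} gives $I_\psi(\alpha)=t\alpha-P(t)$. This proves (a).

For (b), note that $g_k'\geq k^{-2}$ on $[0,1]$. So for all $t\geq0$ and $K\geq2$,
\begin{equation}\label{low}
\int_{\{b_1,\ldots,b_n\le K\}}e^{tS_n\psi}d\lambda\geq\Big(\sum_{k\le K}e^{t\psi(k)}k^{-2}\Big)^n.
\end{equation}
Hence $P(t)\geq\log\sum_ke^{t\psi(k)}k^{-2}$, which gives the first assertion.

If $\alpha_+<\sup\psi$, then $t_+<\infty$, so $\sup\psi=\infty$ and $I_\psi$ is finite on $[0,\infty)$. For $0<t<t_+$, Markov's inequality gives $I_\psi(\alpha)\geq t\alpha-P(t)$ for $\alpha\geq0$, with equality at $P'(t)\le\alpha_+$. So all slopes of $I_\psi$ on $(\alpha_+,\infty)$ are at least $t_+$. Conversely, let $t$ be such a slope. Then $M=\sup_\alpha(t\alpha-I_\psi(\alpha))$ is finite. Cover the range of $S_n\psi/n$ on $\{b_1,\ldots,b_n\le K\}$ by finitely many unit intervals and apply \eqref{ldp}. This bounds the left side of \eqref{low} by $e^{n(M+t+o(1))}$. Letting $n\to\infty$ and then $K\to\infty$ gives $\sum_ke^{t\psi(k)}k^{-2}\le e^{M+t}$, so $t\le t_+$.
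\end{proof}

\subsection{A generating function in two variables}\label{sG}

The BCF digits of an irrational number consist of $a_1-1$ twos, the digit $a_2+2$, then $a_3-1$ twos, the digit $a_4+2$, and so on \cite{DK}. With $A_j=a_1+a_3+\cdots+a_{2j-1}$, this gives
\begin{equation}\label{recode}
S_n\psi=\sum_{j\geq1\colon A_j\le n}\psi(a_{2j}+2).
\end{equation}
In particular, $b_1+\cdots+b_n-2n=a_2+a_4+\cdots+a_{2j}$ when $A_j\le n<A_{j+1}$.

Let $\mathcal Y$ be the space of continuous functions on $\{|x-1|\le3/2\}$ which are holomorphic in the interior. For $\Re s\geq0$ define a compact operator on $\mathcal Y$ by
$$\cL_sf(x)=\sum_{a\geq1}\frac{e^{-as}}{(a+x)^2}f\Big(\frac1{a+x}\Big).$$
Write $\lambda(f)=\int_0^1f$, $h(x)=1/(1+x)$ and $\Pi f=\lambda(f)h$. It is classical that $\cL_0h=h$, that $\lambda\circ\cL_0=\lambda$, and that $\cL_0^n\to\Pi/\log2$ exponentially fast in norm \cite{May}.

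Let $\Omega$ be the half-cylinder $\{\Re s\geq-1/2\}/2\pi i\mathbb Z$ cut along the negative real axis. It includes the origin and both edges $u^\pm=ue^{\pm i\pi}$ $(0<u\le1/2)$ of the cut. We always take $|\Im s|\le\pi$.

\begin{lemma}\label{cont}
The family $\cL_s$ extends continuously to $\Omega$, and holomorphically to its interior. For $|s|\le1/2$,
$$\cL_s=\mathcal H(s)+s\log s\,\cB(s),$$
where $\mathcal H$ and $\cB$ are holomorphic on $\{|s|<1\}$, and $\cB(0)f=f(0)\one$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $f\in\mathcal Y$ at $0$ satisfy $|f_j|\le2^j\|f\|$. Put
$$\cB(s)f(x)=e^{sx}\sum_{j\geq0}\frac{f_j(-s)^j}{(j+1)!}.$$
This is entire in $s$, and $\|\cB(-\xi)\|\le e^{5\xi/2}$ for $\xi\geq0$. Since
$$(a+x)^{-j-2}=\int_0^\infty e^{-(a+x)\xi}\frac{\xi^{j+1}}{(j+1)!}\,d\xi,$$
the terms $a\geq3$ of $\cL_s$ add up to
$$\int_0^\infty\frac{e^{-3(s+\xi)}}{1-e^{-(s+\xi)}}\,\xi\,\cB(-\xi)\,d\xi.$$
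This is holomorphic off $(-\infty,0]+2\pi i\mathbb Z$. Up to a function holomorphic on $\{|s|<1\}$, it equals
$$\int_0^1\frac{\xi\cB(-\xi)}{s+\xi}d\xi=\int_0^1\frac{\xi\cB(-\xi)+s\cB(s)}{s+\xi}d\xi-s\cB(s)\log(1+s)+s\cB(s)\log s.$$
The first two terms on the right are holomorphic on $\{|s|<1\}$.
\end{proof}

Define a linear functional by $\nu_s=(1-e^{-s})^{-1}\lambda\circ(\cL_0-\cL_s)$. By Lemma \ref{cont}, near $0$ we have
\begin{equation}\label{nu}
\nu_s=\nu^{(1)}_s-\nu^{(2)}_s\log s,\qquad\nu^{(2)}_0f=f(0),
\end{equation}
with $\nu^{(1)}_s$ and $\nu^{(2)}_s$ holomorphic in $s$. Put $\beta=\nu^{(1)}_0h$. Where the inverse exists, put
$$\cG(s,t)=(1-\cL_t\cL_s)^{-1},\qquad F(s,t)=\nu_s\cG(s,t)\one.$$
Until the end of Sect.\ref{sC} we write
$$r=\max\{|s|,|t|\},\qquad\ell=\log(1/r).$$

\begin{lemma}\label{res}
For every sufficiently small $\delta>0$, the following holds on $\Omega^2$.
\begin{itemize}
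\item[(i)] For $\Re s,\Re t\geq0$, the spectral radius of $\cL_t\cL_s$ is at most $e^{-\Re(s+t)}$. For each $\epsilon>0$ there is $\epsilon'>0$ such that $\cG$ exists and is bounded on $\{\Re s,\Re t\geq-\epsilon',\ r\geq\epsilon\}$.
\item[(ii)] For $0<r\le\delta$ we have $\cG=\mathcal N/D$ wherever $D\neq0$. Here $\mathcal N$ and $D$ are continuous, are holomorphic in each variable off the cut, and satisfy
$$\mathcal N=\Pi+O(r\ell),\qquad D=s(\beta-\log s)+t(\beta-\log t)+O(r^2\ell^2).$$
In particular $D=(s+t)\ell+O(r)$, and
\begin{equation}\label{G}
\cG(s,t)=\frac{\Pi+O(1/\ell)}{(s+t)\ell}\qquad\text{if }|s+t|\geq r/3.
\end{equation}
\item[(iii)] Let $D(s,t)=0$ with $0<r\le\delta$. Then $|s+t|\ll r/\ell$ and
$$\Re(s+t)<\tfrac12\min\{|\Re s|,|\Re t|\}.$$
If moreover $\pm\Im t\geq|t|/2$, then
\begin{equation}\label{pole}
s=-t\pm\frac{i\pi t}{\log(1/|t|)}+O\Big(\frac{|t|}{\log^2|t|}\Big).
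\end{equation}
\end{itemize}
The implied constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
(i) Let $\Re s,\Re t\geq0$ and $\cL_t\cL_sf=zf$ with $f\ne0$. Put $q=f/h$, and let $x$ maximize $|q|$ on $[0,1]$. Since $\cL_0^2h=h$, the number $zq(x)$ is an average, with positive weights, of the numbers
$$e^{-as-bt}q\Big(\frac1{a+1/(b+x)}\Big),\qquad a,b\geq1.$$
Hence $|z|\le e^{-\Re(s+t)}$. If $z=1$, all these numbers equal $q(x)\ne0$. Letting $a\to\infty$ gives $e^{-s}=1$, and then varying $b$ gives $e^{-t}=1$. As $\cL_t\cL_s$ is compact, $\cG$ exists whenever $\Re s,\Re t\geq0$ and $r>0$. The last assertion follows by continuity and compactness, since $\|\cL_s\|\to0$ as $\Re s\to\infty$.

(ii) The operator $\cL_t\cL_s=\cL_0^2+O(r\ell)$ has a simple eigenvalue $\Lambda$ near $1$, with spectral projection $\Pi/\log2+O(r\ell)$. On the complementary subspace, $1-\cL_t\cL_s$ has a uniformly bounded inverse. Put $D=(1-\Lambda)\log2$. First-order perturbation theory gives
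$$D=\lambda((\cL_0-\cL_s)h)+\lambda((\cL_0-\cL_t)h)+O(r^2\ell^2).$$
Now use \eqref{nu}. For the last two formulas, note that $|s\log(r/s)|\ll r$ and $|t\log(r/t)|\ll r$.

(iii) By (ii), $s=-t(1+O(1/\ell))$. If $\pm\Im t\geq|t|/2$, then $\log s=\log t\mp i\pi+O(1/\ell)$, and so
$$0=(s+t)(\beta-\log t)\pm i\pi s+O(r/\ell).$$
This gives \eqref{pole}, and hence $\Re(s+t)<0$. If $|\Im t|<|t|/2$, then $|s+t|<|\Re t|/2$ for small $\delta$. In both cases $\Re(s+t)<|\Re t|/2$. The expansion of $D$ is symmetric, so the same argument gives $\Re(s+t)<|\Re s|/2$.
\end{proof}

Let $\Re s>0$ and $\Re t\geq0$. Summing $e^{-ns}$ over $A_j\le n<A_{j+1}$ and using \eqref{recode}, we obtain
\begin{align*}
\sum_{n,m\geq0}p(n,m)e^{-ns-mt}&=\sum_{j\geq0}\int e^{-sA_j-t(a_2+\cdots+a_{2j})}\frac{1-e^{-sa_{2j+1}}}{1-e^{-s}}d\lambda\\
&=\sum_{j\geq0}\nu_s(\cL_t\cL_s)^j\one=F(s,t).
\end{align*}
Consequently, integrating upwards over one period of each of two such vertical lines,
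\begin{equation}\label{inv}
p(n,m)=\frac1{(2\pi i)^2}\iint F(s,t)e^{ns+mt}\,ds\,dt.
\end{equation}

For a function $\Phi$ on $\Omega$, put $\Delta\Phi(u)=(\Phi(u^-)-\Phi(u^+))/(2\pi i)$. Suppose that $\Phi$ is holomorphic and continuous up to the boundary in $\{\Re s\geq-\epsilon\}$, apart from a possible logarithmic singularity at $0$. Then Cauchy's theorem gives, for $\epsilon'\geq0$,
\begin{equation}\label{shift}
\frac1{2\pi i}\int_{\Re s=\epsilon'}\Phi e^{ns}ds=\int_0^\epsilon\Delta\Phi(u)e^{-nu}du+\frac1{2\pi i}\int_{\Re s=-\epsilon}\Phi e^{ns}ds.
\end{equation}
We have $\Delta\cL(u)=u\cB(-u)$ and $\Delta\nu(u)=\nu^{(2)}_{-u}$. By the resolvent identity, the jumps of $F$ in its two variables are
\begin{align}
\Delta_tF(s,v)&=v\,\nu_s\,\cG(s,v^+)\cB(-v)\cL_s\,\cG(s,v^-)\one,\label{dt}\\
\Delta_sF(u,t)&=\nu^{(2)}_{-u}\cG(u^-,t)\one+u\,\nu_{u^+}\cG(u^+,t)\cL_t\cB(-u)\cG(u^-,t)\one.\label{ds}
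\end{align}

Fix a small $\delta$. By Lemma \ref{res}(i), choose $\eta\in(0,\delta/4)$ such that
\begin{equation}\label{far}
\cG\text{ is bounded on }\{\Re s,\Re t\geq-4\eta,\ r\geq\delta\}.
\end{equation}
If $\Re s\geq3\eta/2$ and $\Re t\geq-\eta$, then $\Re(s+t)\geq|\Re t|/2$, and similarly with $s$ and $t$ exchanged. So Lemma \ref{res}(iii) and compactness show that
\begin{equation}\label{free}
\cG\text{ is bounded on }\{\Re s,\Re t\geq-\eta,\ \max\{\Re s,\Re t\}\geq3\eta/2\}.
\end{equation}

\subsection{The uniform local limit theorem}\label{sC}

We treat pairs $(n,m)$ far from the diagonal and near it separately.

\begin{lemma}\label{off}
If $m\geq2n$ or $n\geq2m$, and $k=\min\{m,n\}$ is large, then
$$p(n,m)=\frac{n}{(m-n)^2\log k}\Big(1+O\Big(\frac1{\log k}\Big)\Big).$$
For each fixed $m\geq0$ we have $\lim_{n\to\infty}np(n,m)=W_m$.
\end{lemma}

\begin{proof}
Put $L=\log k$. First let $m\geq2n$. In \eqref{inv} take $\Re s=3\eta/2$, and apply \eqref{shift} in $t$ with $\epsilon=\eta$. By \eqref{free},
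\begin{equation}\label{one}
p(n,m)=\int_0^\eta e^{-mv}\Big(\frac1{2\pi i}\int_{\Re s=3\eta/2}\Delta_tF(s,v)e^{ns}ds\Big)dv+O(e^{-\eta m/4}).
\end{equation}
Fix $v\in(0,\eta]$. By \eqref{G} and \eqref{far}, the inner integrand has no pole with $\Re s\geq-4\eta$ and $|s|\geq3v/2$. Put $R=3v/2+1/n<4\eta$. Replace the inner path by the line $\Re s=-4\eta$ together with the contour $\mathcal C$ formed by the circle $|s|=R$ and both edges of the cut between $-4\eta$ and $-R$. By \eqref{dt}, the line contributes $O(ve^{-4\eta n})$.

On $\mathcal C$ we have $r=|s|\geq1/n$ and $|s-v|\geq r/3$. Put $E=\log(enr)=1+L-\ell\geq1$. Since $\ell\geq1$ we have $L\le E\ell$. So both $1/\ell^2$ and $|1/\ell-1/L|$ are at most $E^2/L^2$. Inserting \eqref{nu} and \eqref{G} into \eqref{dt}, and using $h(0)=1$, we get
$$\Delta_tF(s,v)=\frac{v(1+O(1/\ell))}{(s-v)^2\ell}=\frac{v}{(s-v)^2L}+O\Big(\frac{nvE^2}{rL^2}\Big).$$
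Moreover,
\begin{equation}\label{key}
\int_{\mathcal C}\frac{E^2}{r}|e^{ns}||ds|\ll e^{nR}\log^2(enR)\ll e^{7nv/4}.
\end{equation}
By the residue theorem, the bracket in \eqref{one} equals
$$nve^{nv}/L+O(nve^{7nv/4}/L^2).$$
Since $m-7n/4\geq m/8$, integration over $v$ gives
$$p(n,m)=\frac{n}{(m-n)^2L}+O\Big(\frac{n}{m^2L^2}\Big).$$

Now let $n\geq2m$. Exchanging the roles of the variables gives
\begin{equation}\label{two}
p(n,m)=\int_0^\eta e^{-nu}\Big(\frac1{2\pi i}\int_{\Re t=3\eta/2}\Delta_sF(u,t)e^{mt}dt\Big)du+O(e^{-\eta n/4}).
\end{equation}
Deform the inner path as before, with $R=3u/2+1/m$ and $E=\log(emr)$. The line contributes $O(e^{-4\eta m})$. On $\mathcal C$ we have $r=|t|$ and $u\nu_{u^+}f=u\ell f(0)+O(r\|f\|)$. So \eqref{ds} and \eqref{G} give
$$\Delta_sF(u,t)=\frac1{(t-u)\ell}+\frac{u}{(t-u)^2\ell}+O\Big(\frac1{r\ell^2}\Big)=\frac{t}{(t-u)^2L}+O\Big(\frac{E^2}{rL^2}\Big).$$
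By the residue theorem and the analogue of \eqref{key}, the bracket in \eqref{two} equals $(1+mu)e^{mu}/L+O(e^{7mu/4}/L^2)$. Hence
$$p(n,m)=\frac1L\Big(\frac1{n-m}+\frac{m}{(n-m)^2}\Big)+O\Big(\frac1{nL^2}\Big),$$
which is the required estimate.

Finally, \eqref{two} also holds for fixed $m\geq0$. By \eqref{ds}, its bracket is bounded, and as $u\to0$ it tends to the coefficient of $e^{-mt}$ in
$$(\cG(0,t)\one)(0)=\sum_{j\geq0}\big((\cL_t\cL_0)^j\one\big)(0).$$
This coefficient is $W_m$. Hence $np(n,m)\to W_m$.
\end{proof}

\begin{lemma}\label{on}
Let $n/2<m<2n$, $L=\log n$ and $Z=m-n+i\pi n/L$. For large $n$,
$$p(n,m)=\frac{n}{L|Z|^2}\Big(1+O\Big(\frac{\log L}{L}\Big)\Big).$$
\end{lemma}

\begin{proof}
{\it Step 1: the pole.} Let $\Sigma=\{0<|t|\le\eta,\ \pi/4\le\arg t\le3\pi/4\}$. For $t\in\Sigma$ the disc $|s+t|\le|t|/2$ avoids the cut, and on it $D=(s+t)\log(1/|t|)+O(|t|)$. By Rouch\'e's theorem, $D(\cdot,t)$ has exactly one zero $\sigma(t)$ there. This zero is simple, holomorphic in $t$, and given by \eqref{pole}. By Lemma \ref{res}(iii) there is no other zero with $|s|\le\delta$.

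Cauchy's estimate on the disc allows us to differentiate the expansion of $D$. So the residue of $F(\cdot,t)$ at $\sigma=\sigma(t)$ is
\begin{equation}\label{rho}
\rho(t)=\frac{\beta-\log\sigma+O(r\ell^2)}{\beta-1-\log\sigma+O(r\ell^2)}=1+\frac1{\log(1/|t|)}+O\Big(\frac1{\log^2|t|}\Big).
\end{equation}

{\it Step 2: separating the pole from the cut.} Choose $\eta_1\in(0,\eta]$ such that $\cG$ is bounded on $\{\Re s,\Re t\geq-\eta_1,\ r\geq\eta\}$. In \eqref{inv} take $t$ on the imaginary axis. For $|t|\geq\eta$ move the $s$-line to $\Re s=-\eta_1$, as in \eqref{shift}. For $0<|t|<\eta$ move it to $\Re s=-4\eta$, collecting the residue. No pole lies on the cut, because
\begin{equation}\label{obtuse}
|s+t|\geq r\quad\text{if }s=u^\pm\text{ and }\Re t\le0.
\end{equation}
The new lines and the part $u\geq\eta_1$ of the cut contribute $O(e^{-\eta_1n})$. Since $F(\bar s,\bar t)=\overline{F(s,t)}$, we obtain $p(n,m)=p_1+p_2+O(e^{-\eta_1n})$, where
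\begin{align*}
p_1&=\frac1\pi\Im\int_0^{i\eta}\rho(t)e^{n\sigma(t)+mt}dt,\\
p_2&=\int_0^{\eta_1}e^{-nu}\Big(\frac1{2\pi i}\int_{\Re t=0}\Delta_sF(u,t)e^{mt}dt\Big)du.
\end{align*}
The change in the order of integration is justified by $\Delta_sF\ll1/r$.

{\it Step 3: the cut is negligible.} By \eqref{obtuse}, \eqref{G} and \eqref{far}, we may apply \eqref{shift} in $t$ with $\epsilon=4\eta$. This gives
$$p_2=\int_0^{\eta_1}\!\!\int_0^{4\eta}\Delta_t\Delta_sF(u,v)e^{-nu-mv}\,dv\,du+O(e^{-4\eta m}).$$
When both variables are on the cuts, $r=\max\{u,v\}$ and
$$\|\cG\|\ll\frac1{r\ell},\quad\|\Delta_t\cL_t\|\ll r,\quad\|\Delta_t\cG\|\ll\frac1{r\ell^2},\quad u\|\nu_{u^+}\|\ll r\ell.$$
The third bound follows from the first two by the resolvent identity. Taking the jump of \eqref{ds} one factor at a time gives $\Delta_t\Delta_sF\ll1/(r\ell^2)$. Therefore
$$p_2\ll\int_0^{4\eta}\frac{e^{-nr/2}}{\log^2r}\,dr+e^{-4\eta m}\ll\frac1{nL^2}\ll\frac{n}{L^2|Z|^2}.$$

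{\it Step 4: the main term.} Let $\Gamma$ be the ray $\arg t=3\pi/4$ if $m\geq n$, and the ray $\arg t=\pi/4$ otherwise. In the part of $\Sigma$ between $\Gamma$ and the imaginary axis, \eqref{pole} gives
$$\Re(n\sigma(t)+mt)\le-|m-n||\Re t|-\frac{n|t|}{\log(1/|t|)}.$$
So we may turn the path in $p_1$ onto $\Gamma\cap\Sigma$, with an error exponentially small in $n$. For $t\in\Gamma\cap\Sigma$ with $|t|\geq n^{-2}$, both $|e^{n\sigma(t)+mt}|$ and $|e^{Zt}|$ are at most $e^{-c_0|Z||t|}$, with an absolute $c_0>0$. Since $n/L\ll|Z|\ll n$, the parts $|t|\le n^{-2}$ and $|t|\geq n^{-1/2}$ contribute $O(n^{-2})$, both to $p_1$ and to $\int_\Gamma e^{Zt}dt$.

On the remaining part, $L/2\le\log(1/|t|)\le2L$ and
$$\frac1{\log(1/|t|)}=\frac1L+O\Big(\frac{|\log(n|t|)|}{L^2}\Big).$$
By \eqref{pole}, \eqref{rho} and the inequality $|e^z-e^w|\le|z-w|\max\{|e^z|,|e^w|\}$,
$$\Big|\rho(t)e^{n\sigma(t)+mt}-\Big(1+\frac1L\Big)e^{Zt}\Big|\ll\frac{(1+n|t|)(1+|\log(n|t|)|)}{L^2}\,e^{-c_0|Z||t|}.$$
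As $1\ll n/|Z|\ll L$, the integral of the right side over $\Gamma$ is $O(n\log L/(L^2|Z|^2))$. Finally,
$$\frac1\pi\Im\int_\Gamma e^{Zt}dt=\frac1\pi\Im\Big(-\frac1Z\Big)=\frac{n}{L|Z|^2},$$
and the factor $1+1/L$ is real. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
In the range of Lemma \ref{off} we have $(\pi n/\log n)^2\ll(m-n)^2/\log^2n$. In the range of Lemma \ref{on} we have $\log k=\log n+O(1)$. So the two lemmas give \eqref{llt2}.

Letting $n\to\infty$ in Lemma \ref{off} shows that $W_m\log m\to1$. Given $\epsilon>0$, there is therefore $k_0$ such that the ratio of the two sides of \eqref{llt1} is within $\epsilon$ of $1$ whenever $k\geq k_0$. For each of the finitely many $m<k_0$, the ratio tends to $1$ as $n\to\infty$, by Lemma \ref{off} and $W_m>0$.
\end{proof}

\subsection{The three means}\label{sB}

\begin{proof}[Proof of Theorem B]
For $\psi(k)=1/2-1/k$ we have $t_+=\infty$, so $\alpha_+=1/2$. For $\psi(k)=\log(k/2)$ we have $t_+=1$ and the series diverges at $t_+$, so $\alpha_+=\infty$. In both cases $d=0$, since $0\neq\psi(k+1)-\psi(k)\to0$. Theorem A gives (a) and (b).

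For (c), sum \eqref{llt1} over all $m$ with $2+m/n\in J$. The terms with $m<n/\log^2n$ contribute $O(1/\log^2n)$. For the others, $W_k\sim1/\log n$ uniformly, and so
$$p(n,m)\sim\frac1{n\log n}\cdot\frac1{(m/n-1)^2}.$$
Their sum is a Riemann sum for a monotone integrable function, which gives the first assertion. Next put $y=(m-n)\log n/(\pi n)$. For bounded $y$, formula \eqref{llt2} gives
$$p(n,m)\sim\frac{\log n}{\pi n}\cdot\frac1{\pi(1+y^2)}.$$
The first factor is the spacing of the values of $y$, so the Cauchy limit follows.
\end{proof}

\subsection{Exact asymptotics on the flat part}\label{sD}

Let $\cF_j$ be the $\sigma$-algebra generated by $a_1,\ldots,a_j$, trivial for $j\le0$, and let $\E$ denote integration against $\lambda$. Given $\cF_j$, the $j$-th Gauss iterate has density $(1+v_j)/(1+v_jx)^2$, where $v_j=q_{j-1}/q_j\in[0,1]$ is the ratio of consecutive RCF denominators \cite{IK}. Put $w_j=1+v_{j-1}$. This formula and the convergence of $\cL_0^l$ give the first two facts below. The third is the bounded distortion of the Gauss map.
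\begin{itemize}
\item[(F1)] $\lambda(a_j=a\mid\cF_{j-1})=w_ja^{-2}(1+O(1/a))$, and this is at most $2a^{-2}$.
\item[(F2)] $\E w_j\to1/\log2$, and $\lambda(a_j=a\mid\cF_{j-l})\le(1+\epsilon_l)a^{-2}/\log2$ for $j\geq l$, where $\epsilon_l\to0$.
\item[(F3)] If an event $H$ does not depend on $a_j$, then $\lambda(H\cap\{a_j=a\})\ll a^{-2}\lambda(H)$.
\end{itemize}

For $f\colon\{1,2,\ldots\}\to[0,\infty)$ put $\tau_f(y)=\sum_{a\colon f(a)>y}a^{-2}$. Call $f$ {\it regular} if $\tau_f$ is regularly varying of some index $-\gamma_f$ and $c_f=\lim y\tau_f(y)\in[0,\infty]$ exists. If $c_f>0$, then $\gamma_f\le1$, and we put
$$U_f(y)=\frac{y}{\Gamma(1+\gamma_f)\Gamma(2-\gamma_f)\int_0^y\tau_f}.$$
We use Karamata's theorems on integrals and Laplace transforms of regularly varying functions \cite[Theorems 1.5.11 and 1.7.1]{BGT}. Both parts of Theorem D will follow from the next statement.

\begin{prop}\label{jump}
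Let $f$ and $g$ be regular, with $c_f>0$ and $c_g<\infty$. Let $\cJ$ be the set of even or the set of odd positive integers, and let $u>0$. Put
$$V_j=\sum_{i\le j,\ i\notin\cJ}f(a_i),\quad N=\min\{j\colon V_j>un\},\quad Y_j=g(a_j)1_{\{j\in\cJ\}}.$$
Then for every $z>\theta:=uc_g/c_f$,
$$\lambda\{Y_1+\cdots+Y_N>zn\}\sim U_f(un)\,\tau_g((z-\theta)n).$$
\end{prop}

\begin{proof}
{\it Step 1: the stopping time.} For $t>0$ put $\phi(t)=\sum_a(1-e^{-tf(a)})a^{-2}$. As $t\to0$,
$$\phi(t)=t\int_0^\infty e^{-ty}\tau_f(y)dy\sim\Gamma(2-\gamma_f)\,t\int_0^{1/t}\tau_f.$$
In particular $\phi(t)/(t\log(1/t))\to c_f$.

Define $\cL_t^f$ like $\cL_t$, with $e^{-tf(a)}$ in place of $e^{-ta}$. Then $\|\cL^f_t-\cL_0\|\ll\phi(t)$. Since $\phi(t)/t\to\infty$, any finite set of digits contributes negligibly to $\phi$. So the leading eigenvalue $\Lambda_t$ of $\cL_0\cL_t^f$ satisfies
$$(1-\Lambda_t)\log2=\lambda((\cL_0-\cL_t^f)h)+O(\phi(t)^2)\sim\phi(t).$$
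Apply to $\one$ the alternating product of $j$ factors $\cL_0$ and $\cL_t^f$ prescribed by $\cJ$. The result has integral $\E e^{-tV_j}$ and value $\E[w_{j+1}e^{-tV_j}]$ at $0$. As $t\to0$, uniformly in $j$, it equals
$$\Lambda_t^{\lfloor j/2\rfloor}\big(h/\log2+o(1)+O(e^{-c_1j})\big)$$
with some $c_1>0$. This has three consequences.

First, $\sum_{j\in\cJ}\E[w_je^{-tV_{j-1}}]\sim1/\phi(t)$. Since $\{j\le N\}=\{V_{j-1}\le un\}$, the Tauberian theorem gives $\E\sum_{j\le N,\,j\in\cJ}w_j\sim U_f(un)$. Hence $\E N\ll U_f(un)$, and by (F1),
\begin{equation}\label{first}
\sum_j\lambda\{j\le N,\ Y_j>yn\}\sim U_f(un)\tau_g(yn)\qquad(y>0).
\end{equation}

Second, let $\kappa>u/c_f$ and $K=2\lceil\kappa n/\log_2n\rceil$. Use $\lambda\{N>j\}\le e^{tun}\E e^{-tV_j}$ with $t=n^{-1+\epsilon_0}$, where $\epsilon_0>0$ satisfies $\kappa c_f(1-\epsilon_0)>u$. This gives
\begin{equation}\label{Ntail}
\sum_{j\geq K}\lambda\{N>j\}\ll\exp(-n^{\epsilon_0/2}).
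\end{equation}

Third, if $c_f<\infty$, taking $t=y/(j\log_2j)$ with $y>0$ shows that $V_{2j}/(j\log_2j)\to c_f$ in measure. In the same way, $(Y_1+\cdots+Y_{2j})/(j\log_2j)\to c_g$ in measure if $c_g>0$.

Put $\varpi_n=U_f(un)\tau_g(n)$. This decays at most polynomially, so the sum in \eqref{Ntail} is $o(\varpi_n)$. Also $K\tau_g(n)\to0$. By (F1) and \eqref{first}, for each $\delta>0$,
\begin{equation}\label{pairs}
\sum_{i<j\le K}\lambda\{i\le N,\ Y_i>\delta n,\ Y_j>\delta n\}=o(\varpi_n).
\end{equation}

{\it Step 2: upper bound.} Fix small $\epsilon,\delta>0$, and put $Y_j'=Y_j1_{\{Y_j\le\delta n\}}$. We have $\int_0^n\tau_g=(c_g+o(1))\log n$. By (F1) and (F2), we can choose $\kappa$ close to $u/c_f$ and $l$ large, independently of $\delta$, so that for large $n$,
$$\sum_{j\le K}\E[Y_j'\mid\cF_{j-l}]\le(\theta+\epsilon)n.$$
Along each residue class modulo $l$, the variables
$$X_j=1_{\{N\geq j-l\}}\big(Y_j'-\E[Y_j'\mid\cF_{j-l}]\big)$$
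are martingale differences. Their conditional variances are $O(1_{\{N\geq j-l\}}B_n)$, where $B_n=\int_0^ny\tau_g(y)dy$.

Let $p>\max\{2,\gamma_g\}$. Rosenthal's inequality \cite[Theorem 2.12]{HH} bounds the $p$-th moment of a martingale by a constant times the sum of two terms: the $(p/2)$-th moment of the total conditional variance, and the sum of the $p$-th moments of the differences. With (F1) it gives
$$\E\Big|\sum_{j\le K}X_j\Big|^p\ll(\E N+l)\Big(B_n^{p/2}K^{p/2-1}+(\delta n)^p\tau_g(\delta n)\Big)$$
for large $n$, with a constant independent of $\delta$. For a sufficiently large $p$,
$$\frac{B_n^{p/2}K^{p/2-1}}{n^p\tau_g(n)}=\frac{B_n}{n^2\tau_g(n)}\Big(\frac{KB_n}{n^2}\Big)^{p/2-1}\to0.$$
Indeed, $\gamma_g\geq1$. If $\gamma_g=1$, the first factor is bounded and $KB_n/n^2\ll1/\log n$. If $\gamma_g>1$, the first factor grows at most polynomially and $KB_n/n^2$ decays polynomially. By Markov's inequality,
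$$\lambda\Big\{N\le K,\ \sum_{j\le N}Y_j'>(\theta+2\epsilon)n\Big\}\le(C_\epsilon\delta^{p-\gamma_g}+o(1))\varpi_n.$$

Outside this event and those in \eqref{Ntail} and \eqref{pairs}, the inequality $Y_1+\cdots+Y_N>zn$ forces $Y_j>(z-\theta-2\epsilon)n$ for some $j\le N$. Apply \eqref{first}, and let $n\to\infty$, $\delta\to0$ and $\epsilon\to0$ in this order. This gives the upper bound.

{\it Step 3: lower bound.} If $\theta=0$, apply Bonferroni's inequality to the events $\{j\le N,\ Y_j>zn\}$ with $j\le K$, and use \eqref{first}--\eqref{pairs}.

If $\theta>0$, then $c_f,c_g\in(0,\infty)$ and $U_f(un)\sim un/(c_f\log n)$. Given $\epsilon>0$, take $\kappa'\in(0,u/c_f)$ with $\kappa'c_g>\theta-\epsilon$, and put $K'=2\lceil\kappa'n/\log_2n\rceil$. For $j\in\cJ$ with $j\le K'$, consider
$$H_j=\Big\{V_{K'}\le un,\ \sum_{i\le K',\ i\ne j}Y_i\geq(\theta-\epsilon)n\Big\}.$$
This event does not depend on $a_j$. By (F1) and the weak laws of Step 1, its measure is $1-o(1)$, uniformly in $j$. On $H_j\cap\{Y_j>(z-\theta+\epsilon)n\}$ we have $Y_1+\cdots+Y_N>zn$. By (F1), (F2), and (F3) applied to the complement of $H_j$, the measures of these intersections add up to
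$$(1+o(1))\frac{\kappa'n}{\log n}\,\tau_g((z-\theta+\epsilon)n).$$
Their overlaps are negligible by \eqref{pairs}. Letting $\epsilon\to0$, which forces $\kappa'\to u/c_f$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
First let $\psi\geq0$. The function $a\mapsto\psi(a+2)$ is regular, with tail asymptotic to $\tau$.

For (a), let $\cJ$ be the even integers, $f(a)=a$, $g(a)=\psi(a+2)$, $u=1$ and $z=\alpha$. By \eqref{recode}, $S_n\psi=Y_1+\cdots+Y_N$. Here $\theta=c$ and $U_f(n)\sim n/\log n$, so Proposition \ref{jump} gives (a).

For (b), let $\cJ$ be the odd integers, $f(a)=\psi(a+2)$, $g(a)=a$, $u=\alpha$ and $z=1$. By \eqref{recode}, $S_n\psi\le\alpha n$ holds if and only if $Y_1+\cdots+Y_N=A_{N/2}>n$. Here $\theta=\alpha/c$, so the probability is $\sim U_f(\alpha n)/((1-\alpha/c)n)$. This is (b).

In general, add a constant to $\psi(k)$ for all $k\geq3$ to make $\psi$ non-negative. This leaves $\tau$ asymptotically unchanged. By \eqref{Ntail} with $f(a)=a$, it changes $S_n\psi$ by $O(n/\log n)$, outside a set whose measure decays faster than any power of $n$. Applying the non-negative case at $\alpha\pm\epsilon$ and letting $\epsilon\to0$ finishes the proof.
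\end{proof}

\end{document}
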